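\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}

\title{A short proof of the Meeks--P\'erez theorem\\ on annular ends of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks and P\'erez proved that if one level set of a harmonic function on an annular end has finitely many ends, then the function has a meromorphic differential when the end is a punctured disk, and has angular limits almost everywhere otherwise. We give a short proof of their full theorem. Both cases come from one application of the minimum principle: after a logarithm is subtracted, the function is the real part of a holomorphic function whose product with a suitable Laurent polynomial takes values in a halfplane. Liouville's theorem then gives the first conclusion, and Fatou's theorem gives the second.

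\vspace{.3cm}
\noindent{\it Mathematics Subject Classification:} Primary 31A20, Secondary 30D40, 53A10

\noindent{\it Key words and phrases:} Harmonic function, annular end, finite type, angular limits, sign changes, hyperbolic Riemann surface.
\end{abstract}

\section{Introduction.}

Let $f$ be a nonconstant harmonic function on a Riemann surface $M$, and let $E$ be an annular end of $M$, that is, a proper subdomain homeomorphic to $\mathbb{S}^1\times[0,1)$. Following Meeks and P\'erez~\cite{mp}, we call $E$ {\it of finite type for} $f$ when at least one level set of $f|_E$ has only finitely many ends.

For $0\le R<1$, write $A(R,1)=\{z\in\C \mid R<|z|\le 1\}$. Write also $\partial_r=\{|z|=r\}$, so that $\partial_0=\{0\}$, and let $\D$ be the open unit disk. The end $E$ is conformally some $A(R,1)$, and we identify the two. When $R>0$, a function has an {\it angular limit} at $\xi\in\partial_R$ if it converges as $z\to\xi$ within each sector $|\arg(z/\xi-1)|<\vartheta$, $\vartheta<\pi/2$. A noncompact Riemann surface with boundary is {\it hyperbolic} if it carries a nonzero bounded harmonic function with zero boundary values.

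Our purpose is to give a simpler proof of the following result, which is Theorem~1.1 of~\cite{mp}.

\begin{theorem}[Meeks, P\'erez]\label{main}
Let $f\colon A(R,1)\to\R$ be harmonic and nonconstant, and let $t_0\in\R$ be such that $f^{-1}(t_0)$ has finitely many ends. Then the number of these ends is an even integer $2k\ge0$, and the following statements hold.
\begin{enumerate}
\item If $R=0$, then $\omega=df+i\,df^*$, where $f^*$ is a local harmonic conjugate of $f$, extends to a meromorphic one-form $\widetilde\omega$ on $\overline\D$. Moreover:
\begin{enumerate}
\item If $\widetilde\omega$ has a pole at $0$, then its order is $k+1$, and $f^{-1}(t)$ has exactly $2k$ ends for every $t\in\R$.
\item $\widetilde\omega$ is holomorphic exactly when $f$ is bounded, and then $f^*$ is single-valued on $\overline\D$.
\item If $\int_\alpha|df|=\int_\alpha|\nabla f|\,ds$ is finite for a representative $\alpha$ of some end of $f^{-1}(t_0)$, then $f$ is bounded.
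\end{enumerate}
\item If $R>0$, then:
\begin{enumerate}
\item $f$ has a finite angular limit at almost every point of $\partial_R$.
\item Each end of $f^{-1}(t_0)$ converges to a single point of $\partial_R$, and some component of $\{f\ne t_0\}$ has hyperbolic closure in $A(R,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

As noted in~\cite{mp}, item~2 for functions with zero flux goes back to the proof of Theorem~7.1 in Meeks and Rosenberg~\cite{mr}. The only earlier proof of the full statement that we know is the one in~\cite{mp}. It distinguishes two cases, according to whether or not $f^{-1}(t_0)$ accumulates on all of $\partial_R$, and it determines the conformal type of the sectors between consecutive level curves. Its tools are the theorems of Plessner, Privalov and Picard, and the parabolicity of complete flat annuli. Theorem~\ref{main} has been applied to minimal surfaces in~\cite{mp,mp2}, and to harmonic immersions by Alarc\'on and L\'opez~\cite{al}.

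The proof below needs neither that case distinction nor those four tools. It rests on one inequality, Assertion~\ref{key}, which holds for all $R\ge0$ and every value of the flux. We map the exterior of a curve that crosses the level set $2k$ times onto the exterior of a circle, cancel the sign changes on the circle with a trigonometric polynomial, and apply the minimum principle.

Two of the ideas are classical. Cancelling sign changes to obtain a function of positive real part is the device of Rogosinski~\cite{rog} for typically real functions, extended to any finite number of sign changes by Robertson~\cite{rob}. Nadirashvili~\cite{nad} used sign changes on a circle to study harmonic functions in a disk with a bounded number of nodal domains; see~\cite[Section~2.1]{lm}. Second, our deduction of item~2(b) from item~2(a) adapts a standard maximum principle argument from MacLane's theory of level sets that end at points~\cite{mac}. That angular limits force level curves to converge is also observed in~\cite[Remark~3.5]{mp}. No result of these papers is assumed here.

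\section{Preliminaries on complex analysis.}

Besides basic properties of harmonic functions in the plane, we will use two textbook theorems. The first is the Riemann mapping theorem for the exterior of a Jordan curve; see~\cite[Theorem~2.6]{pom}.

\begin{theorem}[Riemann, Carath\'eodory]\label{riemann}
For every Jordan curve $\beta\subset\C$ there are $r>0$ and a homeomorphism $\phi$ from $\{|w|\ge r\}$ onto the closed exterior of $\beta$, such that $\phi$ is holomorphic in $\{|w|>r\}$ and $\phi(w)=w+O(1)$ as $w\to\infty$.
\end{theorem}

For the second, see~\cite[Theorems~2.2 and~3.2]{dur}.

\begin{theorem}[Fatou]\label{fatou}
A holomorphic function on $\D$ whose real part is bounded below has a finite angular limit at almost every point of $\partial\D$.
\end{theorem}

\section{The proof of Theorem~\ref{main}.}

We may assume that $t_0=0$. Let $Z=f^{-1}(0)$ and let $N$ be its number of ends. If $2\pi c\in\R$ is the flux of $f$ across a circle centered at $0$, then $\omega-c\,dz/z$ has no period. Hence
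\begin{equation}\label{split}
f=\re g+c\log|z|
\end{equation}
for a single-valued holomorphic function $g$ on $A(R,1)$. We begin with the topology of $Z$. By a {\it ray} we mean a properly embedded copy of $[0,\infty)$ in $A(R,1)$.

\begin{assertion}\label{curve}
$Z$ is the union of a compact set and $N$ disjoint rays. For every $s\in(R,1)$ there is a Jordan curve $\beta\subset\{R<|z|<s\}$ surrounding $0$ such that $f|_\beta$ has exactly $N$ zeros and changes sign at each of them. In particular, $N=2k$ is even.
\end{assertion}

\begin{proof}
In the open annulus, $Z$ is a locally finite graph with smooth edges, and at least four edges meet at each vertex. It contains at most one Jordan curve. Indeed, two of them would cut out a relatively compact domain, on which $f$ would vanish by the maximum principle. So $Z_\rho=Z\cap\{|z|\le\rho\}$ is a forest for $\rho\in(R,s)$ close to $R$. We only use radii $\rho$ for which $\partial_\rho$ avoids the vertices and is transverse to $Z$, as almost all do by Sard's theorem.

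The leaves of $Z_\rho$ are the finitely many points of $Z\cap\partial_\rho$. A locally finite forest with finitely many leaves and ends has finitely many components and branch points. Thus, after decreasing $\rho$, there are no branch points in $Z_\rho$ and all its components reach $\partial_\rho$. It then consists of $N$ rays starting on $\partial_\rho$ and finitely many compact arcs with both end points on $\partial_\rho$.

Each compact arc cuts off a compact disk from $\{R<|z|\le\rho\}$. These disks miss the rays, and any two are nested or disjoint. Pushing $\partial_\rho$ inward just past the maximal disks gives a curve $\beta$ which meets $Z$ only at the starting points of the rays, and does so transversely.
\end{proof}

The next assertion is the main step.

\begin{assertion}\label{key}
There is a Laurent polynomial $P\not\equiv0$ such that $\re(Pg)$ is bounded below near $\partial_R$.
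\end{assertion}

\begin{proof}
Take $s_n\searrow R$ and curves $\beta_n\subset\{R<|z|<s_n\}$ as in Assertion~\ref{curve}. Let $r_n$ and $\phi_n$ be given by Theorem~\ref{riemann} for $\beta_n$. Since $\phi_n$ omits $0$, we can write $\phi_n(w)=we^{h_n(w)}$, where $h_n$ is holomorphic in $\{|w|>r_n\}\cup\{\infty\}$, continuous up to $\partial_{r_n}$, and $h_n(\infty)=0$. The inequalities
\[
R/r_n\le |e^{h_n}|\le s_n/r_n
\]
hold on $\partial_{r_n}$, and hence everywhere by the maximum principle. Evaluating at $\infty$ gives $R\le r_n\le s_n$.

If $R>0$, it follows that $|\re h_n|\le\log(s_n/R)\to0$. If $R=0$, the maximum principle gives $|\phi_n(w)-w|\le 2s_n$, that is, $|e^{h_n(w)}-1|\le 2s_n/|w|$. As $h_n(\infty)=0$, in both cases $h_n\to0$ locally uniformly in $\{|w|>R\}$.

Fix $s\in(R,1)$ and let $A_n=\{r_n\le|w|\le s\}$. For large $n$ we have $|\phi_n|<1$ on $\partial A_n$, hence on $A_n$, and so $\phi_n(A_n)\subset A(R,1)$. The functions $g_n=g\circ\phi_n+c\,h_n$ on $A_n$ converge to $g$ uniformly on compact subsets of $\{R<|w|\le s\}$. By~\eqref{split},
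\begin{equation}\label{gn}
\re g_n=f\circ\phi_n-c\log|w|.
\end{equation}

Let $m=\max\{k,1\}$. If $k\ge1$, let $r_ne^{i\theta_1},\dots,r_ne^{i\theta_{2m}}$ be the zeros of $f\circ\phi_n$ on $\partial_{r_n}$ (the angles depend on $n$). If $k=0$, put $\theta_1=\theta_2=0$. Define
\[
P_n(w)=\lambda_n\,w^{-m}\prod_{j=1}^{2m}\bigl(w-r_ne^{i\theta_j}\bigr),
\qquad \lambda_n=\pm e^{-i(\theta_1+\dots+\theta_{2m})/2}.
\]
Since $e^{i\theta}-e^{i\theta_j}=2i\,e^{i(\theta+\theta_j)/2}\sin\frac{\theta-\theta_j}{2}$, we have
\[
P_n(r_ne^{i\theta})=\pm(-4r_n)^m\prod_{j=1}^{2m}\sin\frac{\theta-\theta_j}{2}.
\]
So on $\partial_{r_n}$ the function $P_n$ is real and changes sign exactly where $f\circ\phi_n$ does. Choose the sign of $\lambda_n$ so that $P_n\cdot(f\circ\phi_n)\ge0$ there. Then~\eqref{gn} gives
\[
\re(P_ng_n)=P_n\cdot(f\circ\phi_n-c\log r_n)\ \ge\ -4^m|c|\,r_n^m|\log r_n|\ \ge\ -4^m|c|
\quad\text{on }\partial_{r_n}.
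\]

The coefficients of $P_n$ are bounded independently of $n$, so the functions $P_ng_n$ are uniformly bounded on the other boundary circle $\partial_s$ of $A_n$. By the minimum principle, $\re(P_ng_n)\ge-C$ on $A_n$, with $C$ independent of $n$. A subsequence of the $P_n$ converges to a Laurent polynomial $P$ whose leading coefficient has modulus one. In the limit, $\re(Pg)\ge-C$ on $\{R<|w|\le s\}$.
\end{proof}

Split the Laurent series of $Pg$ into its nonnegative and negative powers:
\begin{equation}\label{laurent}
Pg=G+H,
\end{equation}
where $G$ is holomorphic in $\D$ and $H$ is holomorphic in $\{|z|>R\}\cup\{\infty\}$. Since $G$ is bounded near $\partial_R$, Assertion~\ref{key} shows that {\it $\re H$ is bounded below on all of $\{|z|>R\}$}.

\begin{assertion}
Item~1 of Theorem~\ref{main} is true.
\end{assertion}

\begin{proof}
Let $R=0$. The entire function $H(1/z)$ has real part bounded below, so it is constant by Liouville's theorem. By~\eqref{laurent}, $g$ is meromorphic at $0$, and so is $\omega=dg+c\,dz/z$. There are three possibilities.

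{\it $g$ has a pole of order $d\ge1$,} with leading term $az^{-d}$. Then $\omega$ has a pole of order $d+1$ and $f$ is unbounded. For any $t\in\R$, the function $r^d\bigl(f(re^{i\theta})-t\bigr)$ of $\theta$ converges in $C^1$ to $\re(ae^{-id\theta})$ as $r\to0$. Hence $f-t$ has exactly $2d$ zeros on each small circle $\partial_r$, all of them simple. By the implicit function theorem, $f^{-1}(t)$ has exactly $2d$ ends, and taking $t=0$ gives $d=k$. Also $|\nabla f|=|g'+c/z|\ge1/|z|$ near $0$, so $\int_\alpha|df|=\infty$ along every arc $\alpha$ tending to $0$.

{\it $g$ is holomorphic at $0$ and $c\ne0$.} Then $\omega$ has a simple pole and $|f|\to\infty$ at $0$. No level set has any ends, and in particular $k=0$.

{\it $g$ is holomorphic at $0$ and $c=0$.} Then $\omega$ is holomorphic at $0$, $f$ is bounded, and $f^*=\operatorname{Im}g$ is single-valued on $\overline\D$.

Statements (a), (b) and (c) hold in each of the three cases.
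\end{proof}

\begin{assertion}
Item~2 of Theorem~\ref{main} is true.
\end{assertion}

\begin{proof}
Let $R>0$. By Theorem~\ref{fatou} applied to $H(R/z)$, the function $H$ has finite angular limits almost everywhere on $\partial_R$. The same holds for $g=(G+H)/P$, because $P$ has finitely many zeros. By~\eqref{split}, this proves~(a).

To prove (b), parameterize a ray in $Z$ as $r(\tau)e^{i\theta(\tau)}$, $\tau\ge0$, with $\theta$ continuous. Then $r(\tau)\to R$, and we must show that $\theta(\tau)$ has a finite limit. Suppose not. If $\liminf\theta<\limsup\theta$, choose $a<b$ strictly between these two values. If $\theta\to\pm\infty$, choose any $a<b$. By~(a), we can arrange that $b-a<2\pi$ and that $f$ has radial limits at $Re^{ia}$ and $Re^{ib}$. In either case the ray contains disjoint subarcs $\gamma_1,\gamma_2,\dots$, tending uniformly to $\partial_R$, each of which crosses the sector
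\[
W=\{re^{i\theta}\mid R<r<1,\ a\le\theta\le b\}
\]
from one radial side to the other. As $f=0$ on every $\gamma_j$, both radial limits are $0$.

Let $\varepsilon_j$ be the supremum of $|f|$ on the two radial segments joining the end points of $\gamma_j$ to $\partial_R$, so that $\varepsilon_j\to0$. For large $l$, the maximum principle gives $|f|\le\varepsilon_j$ on the compact part of $W$ between $\gamma_j$ and $\gamma_l$. Letting $l\to\infty$ and then $j\to\infty$, we see that $f(z)\to0$ uniformly in $W$ as $|z|\to R$. By Schwarz reflection, $f$ extends harmonically across $\{Re^{i\theta}\mid a<\theta<b\}$. For each $\theta\in(a,b)$, the function $r\mapsto f(re^{i\theta})$ is therefore real analytic on $[R,1)$. It has zeros accumulating at $r=R$, at least one from each $\gamma_j$, so it vanishes identically. Thus $f\equiv0$ on $W$, which is impossible because $f$ is nonconstant. Hence each end of $Z$ converges to a point of $\partial_R$.

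By Assertion~\ref{curve}, $Z$ now has at most $2k$ limit points on $\partial_R$. So there are $\xi\in\partial_R$ and a small $\delta>0$ such that $\{|z|>R,\ |z-\xi|<\delta\}$ lies in a single component $D$ of $\{f\ne0\}$. Every boundary point of $D$ in $\C$ lies on an arc contained in $Z\cup\partial_R\cup\partial_1$, so the Dirichlet problem in the interior of $D$ is solvable for continuous data. The solution with data $\max\{0,\delta-|z-\xi|\}$ is bounded, vanishes on $\partial D\cap A(R,1)$, and tends to $\delta$ at $\xi$. Therefore the closure of $D$ in $A(R,1)$ is hyperbolic. This proves~(b), and with it Theorem~\ref{main}.
\end{proof}

\end{document}
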